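# On the localization of the biased random walk on the planar uniform spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random walk on the uniform spanning tree of $\mathbb Z^2$ in a constant external field. For every strength and direction of the field, the position at time $n$ is within $o(\log n)$ of a point determined by the tree. Divided by $\log n$, it converges in law to a functional of the continuum tree of $\mathrm{SLE}_2$ curves, and the walk ages. We also show that a bounded number of sites carries all but an arbitrarily small fraction of the time. In particular the maximum of the local time is of order $n$.

*MSC 2020:* 60K37, 60J55, 60J67. *Key words:* biased random walk, uniform spanning tree, localization, local time, loop-erased random walk.

## 1 Introduction

In a disordered medium an external field drives a particle forward, but it also holds the particle in dead ends. This competition was described by Barma and Dhar [6]. Twenty years later Berger, Gantert and Peres [8] and Sznitman [25] showed that, on a supercritical percolation cluster, the speed is positive in a weak field and zero in a strong one. Fribergh and Hammond [12] then proved that the transition is sharp. See [7] for a survey.

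A critical graph has traps of all sizes, and any field is expected to make the motion logarithmic. The published results concern graphs of mean field type. Croydon, Fribergh and Kumagai [10] treated critical Galton–Watson trees. Croydon [9] proved localization on the range of a simple or loop-erased random walk in dimension $d\ge5$. Andriopoulos [2] considered critical branching random walks, with a field that vanishes as the graph grows.

The method of [9] is a reduction to Sinai's walk on $\mathbb Z$. For that walk, localization is due to Sinai [24] and Golosov [15], and aging to Dembo, Guionnet and Zeitouni [11]. The concentration of its local time was proved by Andreoletti [1] and refined by Gantert, Peres and Shi [14].

We consider here a basic critical graph of low dimension, the uniform spanning tree of $\mathbb Z^2$. Its scaling limit was studied by Schramm [23], Lawler, Schramm and Werner [19], and Holden and Sun [16]. The walk without field was analysed by Barlow and Masson [5] and by Barlow, Croydon and Kumagai [3, 4]. With a field, Gantert and Klenke [13] treated spanning trees of the ladder. As far as we know, the planar case was open, including the order of the displacement.

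We prove that the displacement is of order $\log n$, that the walk is localized in the sense of Sinai, and that its rescaled position converges in law. We then show that the walk spends almost all of its time on a bounded number of sites.

The potential is no longer a sum of independent variables, and two steps need other arguments. The first is to exclude ties between competing traps. For this we use the symmetries of the continuum tree and Wilson's algorithm. The second is to control the bottom of the trap on the scale of the lattice. As in [1], we reduce concentration to a polynomial bound on the number of sites in each layer above the bottom. We obtain this bound from planar duality and an insertion argument for the loop-erased walk, of the kind used for self-avoiding walks since Kesten [17].

Section 2 contains the model and the known results that we use. The theorems are stated in Section 3. Section 4 derives them from three propositions on the environment, which are proved in Section 5.

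## 2 Description of the model and known results

### 2.1 Definition of the walk

Let $\mathcal U$ be the uniform spanning tree of $\mathbb Z^2$ [22], and let $Q$ be its law. We write $[x,y]$ for the path of $\mathcal U$ from $x$ to $y$, and $d(x,y)$ for its length. The vertex common to $[x,y]$, $[y,z]$ and $[x,z]$ is denoted $w(x,y,z)$. The Euclidean disc with centre $0$ and radius $r$ is $B(r)$.

Fix $\beta>1$ and a unit vector $\ell\in\mathbb R^2$. By symmetry we assume $\ell_1\ge\ell_2\ge0$. Each edge $\{x,y\}$ of $\mathcal U$ receives the conductance
$$c(x,y)=\beta^{\max(\ell\cdot x,\ \ell\cdot y)},$$
and we put $\pi(x)=\sum_y c(x,y)$. The biased walk $(X_n)$ is the Markov chain on $\mathcal U$ with transition probabilities $c(x,y)/\pi(x)$. Its law when $X_0=x$ is $P_x^{\mathcal U}$, and the annealed law is $\mathbb P=\int P_0^{\mathcal U}\,dQ$. The hitting time of $x$ is $T_x$.

### 2.2 The potential and its valleys

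Define
$$V(x)=-\ell\cdot x,\qquad H(x,y)=\max_{[x,y]}V,\qquad W(x,s)=\{y:\ H(x,y)<V(x)+s\}\quad(s>0).$$
The set $W(x,s)$ is connected, and $H(x,z)\le\max(H(x,y),H(y,z))$. Let $R(x,y)$ be the sum of the resistances $1/c$ along $[x,y]$. For $x\ne y$,
$$\beta^{-V(x)}\le\pi(x)\le4\beta^{1-V(x)},\qquad \beta^{H(x,y)-1}\le R(x,y)\le d(x,y)\,\beta^{H(x,y)}.\tag{2.1}$$

**Definition 2.1.** A point $b$ is an *$s$-bottom* if $V\ge V(b)$ on $W(b,s)$. The set $W(b,s)$ is then called an *$s$-valley*.

If two $s$-valleys meet, one contains the other. Their bottoms then have the same potential, so the valleys are equal. Hence bottoms $b,b'$ of distinct $s$-valleys satisfy
$$H(b,b')\ge\max(V(b),V(b'))+s.\tag{2.2}$$
Also, $W(b,s)\subset W(x,s)$ whenever $b\in W(x,s)$ and $V(b)\le V(x)$. Therefore
$$\text{every minimizer of $V$ on $W(x,s)$ is an $s$-bottom.}\tag{2.3}$$

### 2.3 The basic valley

The following lemma is proved in Section 5.3.

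**Lemma 2.2.** *Almost surely, all the sets $W(x,s)$ are finite.*

For $n\ge2$ put $h=h_n=\log n/\log\beta$, so that $\beta^h=n$. By Lemma 2.2, (2.1) and (2.3), the next definition makes sense.

**Definition 2.3.** The *point of localization* $m_n$ is the $h$-bottom that minimizes $R(0,\cdot)$, with ties broken in lexicographic order. The *basic valley* is $W_n=W(m_n,h)$. We set
$$A_n(t)=\{x\in W_n:\ V(x)\le V(m_n)+t\}.$$

### 2.4 The scaling limit of the tree

**Theorem 2.4** ([3, 4, 5, 16, 19, 20]).

* **(S1)** *As $h\to\infty$, the tree $\mathcal U$, with metric $h^{-5/4}d$, mass $h^{-2}$ at each vertex, embedding $x\mapsto x/h$ and root $0$, converges in law to a limit $(\mathcal T,d_{\mathcal T},\mu,\phi,\rho)$. The topology is the local spatial Gromov–Hausdorff–Prokhorov topology of* [3].
* **(S2)** *Almost surely $\mathcal T$ is a complete, locally compact real tree with one end, and $\mu$ charges every ball. The map $\phi:\mathcal T\to\mathbb R^2$ is continuous, and it is injective on the set of points that are not leaves.*
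* **(S3)** *The law of the limit is invariant under rotations, and under dilations with the corresponding rescaling of $d_{\mathcal T}$ and $\mu$. If the root is forgotten, it is also invariant under translations.*
* **(S4)** *The image of the ray from $\rho$ to infinity is a whole-plane $\mathrm{SLE}_2$ curve joining $0$ and $\infty$.*
* **(S5)** *The variables $h^{-5/4}\max_{x\in B(h)}d(0,x)$, $h\ge1$, are tight.*

Tightness and (S2) are proved in [3]. The full convergence and the description of the limit are in [16], which builds on [19, 20]; see also [4] for (S3). Property (S5) is from [5], with the normalization of [3].

On $\mathcal T$ we put $V=-\ell\cdot\phi$. We define $H$, $W$, $w$, bottoms and valleys as before, and (2.2) still holds.

## 3 Main results: localization and concentration

### 3.1 The position at time $n$

**Theorem 3.1.** *For every $\varepsilon>0$,*
$$\mathbb P\big[\,|X_n-m_n|>\varepsilon\log n\,\big]\to0,\qquad \mathbb P\Big[\max_{k\le n}\ell\cdot X_k=\ell\cdot m_n\Big]\to1 .$$
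*Moreover the sequence $\max_{k\le n}|X_k|/\log n$ is tight.*

To describe the limit law we need to know that the continuum potential has no ties.

**Lemma 3.2.** *Fix $s>0$. Almost surely $\mathcal T$ has the following properties.*

* **(T1)** *Every set $W(\rho,r)$ is bounded.*
* **(T2)** *Two local minima of $V$ with the same value have the same image under $\phi$. If $H(x,y)>\max(V(x),V(y))$, then the maximum of $V$ on $[x,y]$ is attained at a single point $p(x,y)$.*
* **(T3)** *If $x$ is a local minimum and $V(y)\le V(x)$, then $H(x,y)\ne V(x)+s$.*
* **(T4)** *Whenever $p(x,y)$ is defined, it differs from $w(\rho,x,y)$.*

Let $m$ and $b$ be bottoms of distinct $s$-valleys $W$ and $W'$ of $\mathcal T$. By (2.2) the point $p(m,b)$ is defined and lies outside both valleys. We call it the *pass* between them. Valleys are connected, so the choice of the bottoms affects neither the pass nor whether it belongs to $[\rho,m]$.

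Call $W$ *basic* if, for every other $s$-valley, the pass does not belong to $[\rho,m]$. At most one valley is basic, since $[m,b]\subset[\rho,m]\cup[\rho,b]$. We show in Section 5.3 that one exists almost surely. By (T2) all its bottoms have the same image, which we denote $Z_s$.

**Theorem 3.3.** *For all $s_1,\dots,s_k>0$, under $\mathbb P$,*
$$\frac{\log\beta}{\log n}\big(X_{\lfloor n^{s_1}\rfloor},\dots,X_{\lfloor n^{s_k}\rfloor}\big)\ \Longrightarrow\ (Z_{s_1},\dots,Z_{s_k}).$$
*The limit does not depend on $\beta$, and $Z_s$ has the law of $sZ_1$. The variable $Z_1$ has a density, and $\ell\cdot Z_1>0$ almost surely.*

A stronger field therefore gives a smaller displacement. We also obtain aging on the scale of $\log n$.

**Corollary 3.4.** *Let $a>1$. The upper and lower limits in $n$ of*
$$\mathbb P\big[\,|X_{\lfloor n^a\rfloor}-X_n|\le\varepsilon\log n\,\big]$$
*both tend, as $\varepsilon\to0$, to the probability $\theta(a)$ that $Z_a=Z_1$. We have $\theta(a)\to1$ as $a\downarrow1$, and $\theta(a)\to0$ as $a\to\infty$.*

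### 3.2 Local time at the bottom of the valleyLet $\mathcal L(x,n)=\#\{1\le k\le n:X_k=x\}$ and $\mathcal L(A,n)=\sum_{x\in A}\mathcal L(x,n)$. Let $\pi_n$ be the restriction of $\pi$ to $W_n$, normalized to be a probability.

**Theorem 3.5.** *In $\mathbb P$-probability,*
$$\sum_x\Big|\frac{\mathcal L(x,n)}n-\pi_n(x)\Big|\to0 .$$

**Theorem 3.6.** *For every $\varepsilon>0$ there are $t$ and $N$ such that, for all large $n$,*
$$\mathbb P\Big[\,|A_n(t)|\le N,\quad X_n\in A_n(t),\quad \mathcal L(A_n(t),n)\ge(1-\varepsilon)n\,\Big]\ge1-\varepsilon .$$

Theorem 3.6 rests on the following estimate for the environment.

**Proposition 3.7.** *There is a universal constant $\kappa$ such that the variables $\sup_{t\in\mathbb N^*}t^{-\kappa}|A_n(t)|$, $n\ge2$, are tight.*

### 3.3 Consequences for the maximal local time and the favourite sites

Put $\mathcal L^*(n)=\max_x\mathcal L(x,n)$. A site at which this maximum is attained is called a favourite site.

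**Corollary 3.8.** *The sequences $n/\mathcal L^*(n)$ and $\ell\cdot(X_n-m_n)$ are tight. For every $\varepsilon>0$ there is $t$ such that, for large $n$, all favourite sites lie in $A_n(t)$ with probability at least $1-\varepsilon$.*

The two tightness statements are contained in Theorem 3.6. For the last one, first choose $c>0$ such that $\mathcal L^*(n)>cn$ with high probability. Then apply Theorem 3.6 with a parameter smaller than $c$.

**Remark 3.9.** The sites of $A_n(t)$ are bounded in number and lie within $o(\log n)$ of $m_n$. We do not prove that their mutual distances are bounded. The analogue of Golosov's tightness is thus obtained for the coordinate along the field only.

## 4 Proof of the main results

### 4.1 Good environments

**Definition 4.1.** Let $0<\delta<1/4$ and $K>0$. The set $G_n(\delta,K)$ of *good environments* consists of the trees with the following properties.

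* **(G1)** $W(0,5h)\subset B(Kh)$.
* **(G2)** Let $b\in W(0,3h)$ be a $(1-\delta)h$-bottom. Then every $x\in W(b,(1+\delta)h)$ with $V(x)\le V(b)+2\delta h$ belongs to $W(b,(1-\delta)h)$.
* **(G3)** Let $b\in W(0,3h)\setminus W_n$ be an $h$-bottom, and let $w=w(0,m_n,b)$. Then $H(w,b)\ge H(w,m_n)+\delta h$.

These sets increase as $\delta$ decreases and as $K$ increases. The next two propositions are proved in Section 5.3.

**Proposition 4.2.** *As $\delta\to0$ and $K\to\infty$, we have $\liminf_nQ[G_n(\delta,K)]\to1$.*

**Proposition 4.3.** *The vector $h_n^{-1}(m_{\lfloor n^{s_i}\rfloor})_{i\le k}$ converges in law to $(Z_{s_i})_{i\le k}$. Moreover $h^{-1}\operatorname{diam}A_n(\sqrt h)\to0$ in probability.*

Until the end of Section 4.2 we assume that $\mathcal U\in G_n(\delta,K)$ and that $n$ is large. Constants $C$ depend only on $\beta,\delta,K$. By (G1), any subset of $W(0,5h)$ has at most $Ch^2$ vertices. We write
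$$m=m_n,\qquad W^+=W(m,(1+\delta)h),\qquad \mathcal B=\{m\}\cup\{h\text{-bottoms in }W(0,3h)\setminus W_n\}.$$

**Lemma 4.4.**

1. *We have $m\in W(0,2h)$, and hence $W^+\subset W(0,5h)$. This uses only* (G1).
2. *On $W^+$ we have $V\ge V(m)$. On $W^+\setminus W_n$ we have $V>V(m)+2\delta h$.*
3. *Every $x\in W^+$ satisfies $H(x,m)<V(x)+(1-\delta)h$.*
4. *For every $x\in W(0,2h)$ there is $b\in\mathcal B$ with $H(x,b)<V(x)+(1-\delta)h$.*

**Proof.** By (2.3) there is an $h$-bottom in $W(0,h)$, so $R(0,m)\le Ch^2\beta^h$. By (2.1), $H(0,m)\le h+O(\log h)$. This gives (1).

Property (G2) implies that every $(1-\delta)h$-bottom in $W(0,3h)$ is a $(1+\delta)h$-bottom. This and (G2), both applied to $m$, give (2).

In (3), use (G2) and (2) if $V(x)\le V(m)+2\delta h$. Otherwise the inequality follows from the definition of $W^+$.

For (4), let $b$ minimize $V$ on $W(x,(1-\delta)h)$. It is a $(1-\delta)h$-bottom in $W(0,3h)$, hence an $h$-bottom. If $b\notin W_n$ we are done. If $b\in W_n$, then (3) and $V(b)\le V(x)$ allow us to replace $b$ by $m$. ∎

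### 4.2 The walk in a fixed environment

We use three standard facts on reversible chains [21, Chapter 2]. First, since $\pi$ is invariant,
$$P_x^{\mathcal U}[X_k=y]\le\frac{\pi(y)}{\pi(x)}\le4\beta\,\beta^{V(x)-V(y)}.\tag{4.1}$$
Second, on a tree, with $w=w(0,m,b)$,
$$P_0^{\mathcal U}[T_b<T_m]\le\frac{R(w,m)}{R(b,m)}.\tag{4.2}$$
Third, from any starting point, the mean number of visits to $x$ before $T_b$ is at most $\pi(x)R(x,b)$.

**Lemma 4.5.** *With $P_0^{\mathcal U}$-probability at least $1-n^{-\delta/3}$, all the following hold.*

* **(a)** *The walk stays in $W(0,2h)$ up to time $n$.*
* **(b)** *$T_m\le n^{1-\delta/2}$.*
* **(c)** *The walk stays in $W^+$ during $[T_m,T_m+n]$.*
* **(d)** *$V(X_k)\ge V(m)$ for all $k\le n$.*

**Proof.** The set $W(0,2h)$ has at most $Ch^2$ outer neighbours in $\mathcal U$, and each has potential at least $2h$. By (4.1), (a) fails with probability at most $Ch^2/n$. In the same way, a walk started at $m$ leaves $W^+$ within $n$ steps with probability at most $Ch^2n^{-\delta}$. This gives (c) once (b) is known.

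Let $\tau$ be the first time at which the walk is in $\mathcal B$ or outside $W(0,2h)$. By Lemma 4.4(4) and (2.1),
$$E_0^{\mathcal U}[\tau]\le\sum_{x\in W(0,2h)}\pi(x)\min_{b\in\mathcal B}R(x,b)\le Ch^4n^{1-\delta}.$$
So $\tau>n^{1-\delta/2}$ has probability at most $Ch^4n^{-\delta/2}$. By (4.2), (2.1) and (G3),
$$\sum_{b\in\mathcal B\setminus\{m\}}P_0^{\mathcal U}[T_b<T_m]\le Ch^4n^{-\delta}.$$
Together with (a), these two bounds give (b).

Finally let $x\in W(0,2h)$ satisfy $V(x)<V(m)$. Then $x\notin W^+$, so $[x,m]$ contains a vertex of potential at least $V(x)+(1+\delta)h$. By (4.1), $P_x^{\mathcal U}[T_m\le n]\le Cn^{-\delta}$. Summing over $x$ and using the Markov property, the probability that the walk visits such a vertex before $T_m$, and that $T_m\le n$, is at most $Ch^2n^{-\delta}$. With (a), (b) and (c), this gives (d). ∎

We now apply the Markov property at $T_m$, followed by (4.1) and Lemma 4.4(2). For every $t\ge0$ we obtain
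$$P_0^{\mathcal U}[X_n\notin A_n(t)]\le2n^{-\delta/3}+4\beta\sum_{x\in W_n\setminus A_n(t)}\beta^{V(m)-V(x)}.\tag{4.3}$$

### 4.3 Proof of Theorems 3.1 and 3.3 and of Corollary 3.4

For $t=\sqrt h$, the sum in (4.3) is at most $Ch^2\beta^{-\sqrt h}$. Propositions 4.2 and 4.3 then give the first assertion of Theorem 3.1. The other two follow from Lemma 4.5 and (G1).

The convergence in Theorem 3.3 now follows from Proposition 4.3, and the scaling relation follows from (S3).

Let $\Sigma\subset\mathbb R^2$ be the image of the set of local minima of $V$ on $\mathcal T$. A function on a separable metric space has countably many local minimum values, so $\Sigma$ is countable by (T2). Its law is translation invariant. If $D$ is a Lebesgue null set, the probability that $\Sigma$ meets $D+z$ therefore does not depend on $z$. Its integral in $z$ is zero by Fubini's theorem, so it vanishes. Since $Z_1\in\Sigma$, the variable $Z_1$ has a density. By Lemma 4.5(d) with $k=0$, we have $\ell\cdot m_n\ge0$ on good environments. Hence $\ell\cdot Z_1>0$ almost surely.

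The first assertion of Corollary 3.4 follows from the joint convergence in Theorem 3.3. Let $1<a<1+\delta$ and $n'=\lfloor n^a\rfloor$. On $G_n(\delta,K)$ the point $m_n$ is an $h_{n'}$-bottom, by Lemma 4.4(2). Every $h_{n'}$-bottom is an $h_n$-bottom, so $m_{n'}=m_n$. Thus $\theta(a)\ge\liminf_nQ[G_n(\delta,K)]$, and $\theta(a)\to1$ as $a\downarrow1$. As $a\to\infty$ we have $|Z_a|\to\infty$ in probability, so $\theta(a)\to0$. ∎

### 4.4 Proof of Theorems 3.5 and 3.6

Fix a good environment. Let $\tilde X$ be the walk on the subtree $W^+$, with the same conductances, and let $\nu$ be its invariant probability. Started at $m$, the walks $X$ and $\tilde X$ can be coupled so that they agree until $X$ leaves $W^+$. By Lemma 4.4(2) and (2.1),
$$\|\nu-\pi_n\|_1\le Ch^2n^{-2\delta},\qquad \nu(m)\ge1/(Ch^2).$$

Let $\mathcal E(f)$ be the sum of $c(x,y)(f(x)-f(y))^2$ over the edges of $W^+$. By the Cauchy–Schwarz inequality and Lemma 4.4(3),
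$$\sum_{x\in W^+}\pi(x)\big(f(x)-f(m)\big)^2\le\mathcal E(f)\sum_{x\in W^+}\pi(x)R(x,m)\le Ch^4n^{1-\delta}\,\mathcal E(f).$$
The spectral gap $\lambda$ of $\tilde X$ is therefore at least $n^{\delta-1}/(Ch^4)$.

For a stationary reversible chain, the spectral theorem bounds the variance of $n^{-1}\sum_{k=1}^n\mathbf 1\{\tilde X_k=x\}$ by $2/(n\lambda)$. Starting from $m$ instead of $\nu$ multiplies the mean square deviation from $\nu(x)$ by at most $1/\nu(m)$. Summing over $x$, the local time $\tilde{\mathcal L}$ of $\tilde X$ satisfies
$$E_m^{\mathcal U}\sum_x\Big|\frac{\tilde{\mathcal L}(x,n)}n-\nu(x)\Big|\le Ch^5n^{-\delta/2}.$$
A time shift by $T_m$ changes the empirical measure by at most $2T_m/n$ in $\ell^1$. Lemma 4.5 and Proposition 4.2 now give Theorem 3.5.

By Proposition 3.7 we may also assume, outside an event of arbitrarily small probability, that $|A_n(j)|\le Mj^\kappa$ for all $j\ge1$, with $M$ fixed. Splitting $W_n$ into layers, we get for every integer $t\ge1$
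$$\sum_{x\in W_n\setminus A_n(t)}\beta^{V(m)-V(x)}\le M\sum_{j\ge t}(j+1)^\kappa\beta^{-j}.$$
The right-hand side does not depend on $n$ and tends to $0$ as $t\to\infty$. It controls $P_0^{\mathcal U}[X_n\notin A_n(t)]$ by (4.3), and $1-\pi_n(A_n(t))$ by (2.1). Theorem 3.6 follows from this and Theorem 3.5, with $N=Mt^\kappa$. ∎

## 5 Proof of the properties of the environment

### 5.1 Preliminaries

By (S1) and Skorokhod's theorem we may take trees $\mathcal U_n$, each of law $Q$, whose rescalings with $h=h_n$ converge almost surely to $\mathcal T$. We embed them in a common metric space, and write $x_n\to x$ for $x_n\in\mathcal U_n$ and $x\in\mathcal T$. Call $(x_n)$ *bounded* if $d(0,x_n)=O(h^{5/4})$. The convergence has the following consequences.

* Every bounded sequence has a convergent subsequence, and every point of $\mathcal T$ is a limit.
* If $x_n\to x$ and $y_n\to y$, then $x_n/h\to\phi(x)$ and $h^{-5/4}d(x_n,y_n)\to d_{\mathcal T}(x,y)$.
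* If $x_n\to x$ and $r>0$, then, since $\mu$ charges every ball,
$$\liminf_n\,h^{-2}\,\#\{a:\ d(a,x_n)\le rh^{5/4}\}>0.\tag{5.1}$$

In a tree, $z\in[x,y]$ if and only if $d(x,z)+d(z,y)=d(x,y)$. Hence arcs converge when their endpoints do. The same is then true of the branch points $w$ and of $H/h$.

### 5.2 Proof of Lemma 3.2

**(T1).** Whole-plane SLE is driven by a stationary Brownian motion on the circle, on which dilations act as time shifts. Events invariant under dilations are therefore trivial. The event that $V$ is unbounded above along the ray is of this kind. The curve is unbounded, so this event occurs for at least one of the four rotations of $\ell$ by right angles. Its probability is thus at least $1/4$, and so equals $1$.

Choose a point of the ray at which $V>r$. Since $\mathcal T$ is complete, locally compact and has one end, removing this point leaves $\rho$ in a bounded component. That component contains $W(\rho,r)$.

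**(T2).** Let $F\subset\mathbb R^2$ be compact. For all but countably many $\ell$, the form $z\mapsto\ell\cdot z$ has a unique maximizer and a unique minimizer on $F$. Indeed, an exceptional direction is normal to a segment in the boundary of the convex hull of $F$.

Choose a countable dense set $S\subset\mathcal T$. Apply this remark to the images of the arcs with endpoints in $S$. Apply it also to the images of the unions of two closed balls with centres in $S$ and rational radii. Let $\ell$ lie outside the resulting countable set of directions.

Two local minima with the same value both minimize $V$ on one such union, so they have the same image. Now suppose that $H(x,y)>\max(V(x),V(y))$. Choose $x',y'\in S$ such that $V<H(x,y)$ on $[x,x']\cup[y,y']$. Then $V$ has the same maximizers on $[x,y]$ and on $[x',y']$. These maximizers have a common image and are not leaves, so they coincide by (S2).

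For almost every tree, (T2) thus holds for all but countably many $\ell$. By rotation invariance its probability does not depend on $\ell$. By Fubini's theorem this probability is $1$.

**(T3).** Let $\mathcal M$ be the set of local minimum values of $V$, and let $\mathcal P$ be the set of values $V(p(x,y))$. The preceding argument shows that both sets are countable. By scale invariance, the probability that $s\in\mathcal P-\mathcal M$ is the same for all $s>0$. Its integral in $s$ is zero, so it vanishes. This proves (T3). Using translations instead of dilations, we also get
$$0\notin\mathcal P\quad\text{almost surely.}\tag{5.2}$$

**(T4).** For $a,b\in\mathbb Z^2$, let $z(a,b)$ be the first vertex of $[a,b]$ at which $V$ is maximal. Let $J_n(K,\eta)$ be the number of pairs $(a,b)\in B(Kh)^2$ for which, with $z=z(a,b)$ computed in $\mathcal U_n$,
$$|z|\ge h/K,\qquad|a-z|\ge h/K,\qquad|w(0,a,b)-z|\le\eta h .$$

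By Wilson's algorithm [26], given $[a,b]$, the vertex $w(0,a,b)$ is the point at which a simple random walk from $0$ first hits $[a,b]$. Under the first two conditions, this path crosses the annulus around $z$ of radii $\eta h$ and $h/K$. The third condition requires the walk to cross the annulus without hitting the path. In each dyadic annulus that it crosses, the walk has a uniformly positive chance of closing a loop around $z$. So, for some $\alpha>0$ and all large $n$,
$$E\,J_n(K,\eta)\le C_K\,\eta^{\alpha}h^4 .$$
By Fatou's lemma, almost surely, for every integer $K$,
$$\lim_{\eta\to0}\ \liminf_n\,h^{-4}J_n(K,\eta)=0.\tag{5.3}$$

Suppose that $p=p(x,y)=w(\rho,x,y)$ for some $x,y$. By (5.2), $\phi(p)\ne0$. Choose $r>0$ such that $V\le V(p)-r$ on the closed balls of radius $r$ around $x$ and $y$. These balls are connected and avoid $p$. For $a$ in the first ball and $b$ in the second, we therefore still have $p(a,b)=w(\rho,a,b)=p$.

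Take $x_n\to x$ and $y_n\to y$. Consider the pairs $(a_n,b_n)$ with $d(a_n,x_n)\le rh^{5/4}$ and $d(b_n,y_n)\le rh^{5/4}$. By (5.1) their number is at least a constant times $h^4$. Along any sequence of such pairs, compactness gives $z(a_n,b_n)\to p$ and $w(0,a_n,b_n)\to p$. Hence there is $K$ such that, for every $\eta$ and all large $n$, all these pairs are counted in $J_n(K,\eta)$. This contradicts (5.3). ∎

### 5.3 Proof of Lemma 2.2 and of Propositions 4.2 and 4.3

We work in the coupling of Section 5.1, on the event where Lemma 3.2 holds with $s=1$.

**Property (G1).** Fix $r$. By (T1), choose $L$ such that $W(\rho,r+1)$ lies in the open ball of radius $L$ around $\rho$. Suppose that, for infinitely many $n$, the connected set $W(0,rh)$ contains a vertex at distance $\lceil Lh^{5/4}\rceil$ from $0$. A limit point $x$ would satisfy $d_{\mathcal T}(\rho,x)=L$ and $H(\rho,x)\le r$, which is impossible.

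So every sequence $x_n\in W(0,rh)$ is bounded for large $n$. In particular (G1) holds for some $K$ and all large $n$.

It follows that $Q[W(0,5h_n)\text{ is finite}]\to1$. These sets increase with $n$, and each $W(x,s)$ is contained in one of them. This proves Lemma 2.2.

**Two remarks.** Suppose that $b_n\to b$ and that $b_n$ is a $(1-o(1))h$-bottom. Then $b$ is a $1$-bottom, since a point of $W(b,1)$ lower than $b$ could be approximated in $\mathcal U_n$. In particular $b$ is a local minimum.

Next, $(m_n)$ is bounded by Lemma 4.4(1). Let $(b_n)$ be a bounded sequence of $h$-bottoms, and let $w_n=w(0,m_n,b_n)$. The definition of $m_n$ gives $R(w_n,m_n)\le R(w_n,b_n)$. By (2.1),
$$H(w_n,m_n)\le H(w_n,b_n)+O(\log h).\tag{5.4}$$

**Property (G2).** Suppose that for every $\delta$ it fails for infinitely many $n$. Then it fails along a subsequence with $\delta_n\to0$, and we may assume that the witnesses $b_n,x_n$ converge to points $b,x$. The point $b$ is a local minimum, $V(x)\le V(b)$, and $H(b,x)=V(b)+1$. This contradicts (T3).

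**Property (G3).** Suppose in the same way that it fails along a subsequence with $\delta_n\to0$. We may assume $m_n\to m$, $b_n\to b$ and $w_n\to w=w(\rho,m,b)$. By (2.2), $H(m,b)\ge\max(V(m),V(b))+1$, so $p(m,b)$ is defined.

The failure of (G3), together with (5.4), gives $H(w,m)=H(w,b)$. The unique maximizer $p(m,b)$ then belongs to both $[w,m]$ and $[w,b]$, so it equals $w$. This contradicts (T4).

We have shown that almost surely there are $\delta$ and $K$ such that $\mathcal U_n\in G_n(\delta,K)$ for all large $n$. Proposition 4.2 follows.

**Convergence of $m_n$.** Let $m$ be a limit point of $(m_n)$. It is a $1$-bottom, and we claim that $W(m,1)$ is basic.

Let $W'$ be another $1$-valley, with a bottom $b$. Take $x_n\to b$, and let $b_n$ minimize $V$ on $W(x_n,h)$. By (2.3), $(b_n)$ is a bounded sequence of $h$-bottoms. Along a further subsequence $b_n\to b'$, where
$$V(b')\le V(b),\qquad H(b,b')\le V(b)+1 .$$
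The second inequality is strict by (T3), so $b'$ is a bottom of $W'$.

With $w=w(\rho,m,b')$, (5.4) gives $H(w,m)\le H(w,b')$. The pass therefore lies on $[w,b']$, and it differs from $w$ by (T4). So it does not lie on $[\rho,m]$. This proves the claim, and with it the existence of the basic valley.

Now let $x_n\in A_n(\sqrt h)$, and suppose that $(m_n,x_n)\to(m,x)$ along a subsequence. Then $V(x)=V(m)$ and $H(m,x)\le V(m)+1$. By (T3) again, $x$ is a bottom of the basic valley, so $\phi(x)=Z_1$. Therefore
$$\max_{x\in A_n(\sqrt h)}|x/h-Z_1|\to0\quad\text{almost surely.}$$

Finally fix $s>0$. The trees $\mathcal U_n$, rescaled with $h_{\lfloor n^s\rfloor}\sim sh_n$, converge to the dilation of $\mathcal T$ by $1/s$. This tree has the same law as $\mathcal T$, and its $1$-valleys are the $s$-valleys of $\mathcal T$. The same argument shows that $m_{\lfloor n^s\rfloor}/h_n$, computed in $\mathcal U_n$, tends almost surely to $Z_s$. This proves Proposition 4.3. ∎

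### 5.4 The extreme points of a branch

For $a,b\in\mathbb Z^2$ and an integer $t\ge1$, put
$$N_t(a,b)=\#\Big\{y\in[a,b]:\ V(y)\le\min_{[a,b]}V+t\Big\}.$$
The bound in the next lemma does not depend on the length of the branch.

**Lemma 5.1.** *There are universal constants $C$ and $\kappa_0$ such that $E_QN_t(a,b)\le Ct^{\kappa_0}$ for all $a$, $b$ and $t$.*

**Proof.** We attach an outgrowth near a vertex counted by $N_t$, so that the minimum of the new path lies on the outgrowth. The cost in probability is polynomial in $t$, and so is the number of ways in which a given path can arise.

*Step 1: weights.* For $A\subsetneq\mathbb Z^2$, let $g_A$ be the Green function of simple random walk killed on leaving $A$. For distinct $x_1,\dots,x_k\in A$, put
$$F_A(\{x_1,\dots,x_k\})=\prod_{j=1}^kg_{A\setminus\{x_1,\dots,x_{j-1}\}}(x_j,x_j).$$
This quantity does not depend on the order of the points [18, Chapter 9]. It increases with $A$, and each factor is at least $1$.

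We write $|\gamma|$ for the number of vertices of a path $\gamma$. The branch $[a,b]$ is the loop erasure of a simple random walk from $a$ stopped at $b$ [22]. The formula for the law of a loop erasure [18, Chapter 9] gives
$$q(\gamma):=Q\big[[a,b]=\gamma\big]=4^{1-|\gamma|}\,F_{\mathbb Z^2\setminus\{b\}}(\gamma\setminus\{b\}).\tag{5.5}$$
Summed over the self-avoiding paths $\psi$ from $u$ to $v$ in $A$, it also gives
$$\sum_\psi4^{1-|\psi|}F_A(\psi)=g_A(u,v).\tag{5.6}$$

*Step 2: exposed vertices.* Consider the cone
$$\mathcal K=\{(i,j)\in\mathbb Z^2:\ i\ge1,\ -i/2\le j\le2i\}.$$
Since $\ell_1\ge\ell_2\ge0$, we have $\ell\cdot z\ge|z|/9$ on $\mathcal K$. Call $y\in\gamma$ *exposed* if $y+\mathcal K$ contains no vertex of $\gamma$.

Start from a vertex counted by $N_t$. As long as the current vertex is not exposed, move to a vertex of $\gamma$ in its cone. Each move lowers $V$ by at least one ninth of its length. So we stop within distance $9t$, at an exposed vertex that is also counted by $N_t$.

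Let $I(\gamma)$ be the set of exposed vertices counted by $N_t$ that are at distance greater than $2$ from $a$ and $b$. Then
$$N_t\le Ct^2\,\big(|I(\gamma)|+1\big).\tag{5.7}$$

*Step 3: the outgrowth.* Let $y\in I(\gamma)$, and take coordinates with origin at $y$. Put
$$\Lambda=\{(i,j)\in\mathcal K:\ i\le8t\}\setminus\{(i,0):\ i\le2t\},\qquad u=(1,1),\quad v=(2,-1).$$
The slit cone $\Lambda$ is disjoint from $\gamma$. Every path from $u$ to $v$ in $\Lambda$ visits a vertex $(i,0)$ with $i>2t$, and at this vertex
$$V<V(y)-t\le\min_\gamma V.\tag{5.8}$$

We can travel from $v$ to $u$ by following the ray of slope $-1/4$ up to abscissa $4t$, then a vertical segment, and then the ray of slope $1$. Apart from a bounded number of steps at each end, this route is covered by $O(\log 2t)$ overlapping discs whose doubles lie in $\Lambda\setminus\{v\}$. The discrete Harnack inequality, applied to $g_\Lambda(\cdot,v)$, gives
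$$g_\Lambda(u,v)\ge C^{-1}t^{-C}.\tag{5.9}$$

Let $\psi$ be a self-avoiding path between $u$ and $v$ in $\Lambda$. Since $(1,0)\notin\gamma$ and $y$ is not an endpoint, $\gamma$ contains a vertical edge at $y$. We build a path $\gamma'$ by the first of the following rules that applies.

1. If $\gamma$ contains the edge from $y$ to $(0,1)$, replace it by
$$y,\ (1,0),\ (2,0),\ v\overset{\psi}{\leadsto}u,\ (0,1).$$
2. Otherwise $\gamma$ contains the edge from $y$ to $(0,-1)$. If $(1,-1)\notin\gamma$, replace this edge by
$$y,\ (1,0),\ u\overset{\psi}{\leadsto}v,\ (1,-1),\ (0,-1).$$
3. In the remaining case $(1,-1)$ belongs to $\gamma$ and is not an endpoint. Its neighbours $(1,0)$ and $(2,-1)$ are not in $\gamma$, so $y,(0,-1),(1,-1)$ are consecutive in $\gamma$. Replace these two edges by
$$y,\ (1,0),\ u\overset{\psi}{\leadsto}v,\ (1,-1).$$

In each case $\gamma'$ is a self-avoiding path from $a$ to $b$. Besides $\psi$, we have added at most two vertices and removed at most one.

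In (5.5) for $\gamma$, list the removed vertex last. Its factor is at most $4$, because one of its neighbours is then a killing site. In (5.5) for $\gamma'$, list the retained vertices first and those of $\psi$ next. We get
$$q(\gamma')\ge4^{-4}\,q(\gamma)\;4^{1-|\psi|}F_\Lambda(\psi).$$
By (5.6) and (5.9),
$$\sum_\psi q(\gamma')\ge C^{-1}t^{-C}q(\gamma).\tag{5.10}$$

*Step 4: counting preimages.* By (5.8), every minimizer of $V$ on $\gamma'$ is a new vertex, so it lies within distance $Ct$ of $y$. Given $\gamma'$, there are thus at most $Ct^2$ choices for $y$. Together with the rule used, $\gamma'$ and $y$ determine $\gamma$ and $\psi$. Summing (5.10) over $\gamma$ and $y\in I(\gamma)$ gives
$$C^{-1}t^{-C}\sum_\gamma q(\gamma)\,|I(\gamma)|\le Ct^2\sum_{\gamma'}q(\gamma')\le Ct^2 .$$
With (5.7), this proves the lemma. ∎

### 5.5 Proof of Proposition 3.7

Let $\mathcal U^*$ consist of the duals of the edges absent from $\mathcal U$. It is a uniform spanning tree of $\mathbb Z^2+(\frac12,\frac12)$ [21, Chapter 10]. Write $N_t^*(a,b)$ for the quantity of Lemma 5.1 in $\mathcal U^*$.

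Say that a dual vertex $a$ is *close* to $a_0$ if the path of $\mathcal U^*$ joining them stays within Euclidean distance $h/8$ of $a_0$. Let $E_n(K,\eta)$ be the event that

* $W_n\subset B(Kh)$, and
* every dual vertex in $B(Kh+1)$ has at least $\eta h^2$ vertices close to it.

By choosing $K$ large and then $\eta$ small, we can make $\liminf_nQ[E_n]$ arbitrarily near $1$. For the first condition this follows from Proposition 4.2 and Lemma 4.4(1). For the second, (S5) allows us to consider only vertices in an intrinsic ball of radius $Lh^{5/4}$, with $L$ fixed. Apply Section 5.1 to $\mathcal U^*$. Any sequence of such vertices has a convergent subsequence. By the continuity of $\phi$, for some $r>0$ all vertices within intrinsic distance $rh^{5/4}$ of its terms are eventually close to them. The claim then follows from (5.1).

We now work on $E_n$, with $n$ large, and write $m=m_n$. Consider the edges of $\mathbb Z^2$ between $W_n$ and the infinite component of $\mathbb Z^2\setminus W_n$. Their duals form a simple circuit $\Gamma$. Each vertex of $\Gamma$ is within distance $1$ of $W_n$, so
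$$V\ge V(m)-1\quad\text{on }\Gamma.\tag{5.11}$$

An edge of $\mathcal U$ that leaves $W_n$ ends at a vertex of potential at least $V(m)+h$. Hence every edge of $\Gamma$ with an endpoint of potential less than $V(m)+h-1$ belongs to $\mathcal U^*$. Since $\mathcal U^*$ has no circuit, $\Gamma$ must reach the level $V(m)+h-1$.

Let $1\le t\le h/4$ and $x\in A_n(t)$. Let $x'$ be the last vertex of $W_n$ on the half-line $x+\mathbb N(1,0)$. Then $|x'-x|\le2t$, since $\ell_1\ge1/\sqrt2$. The dual vertex $y=x'+(\frac12,\frac12)$ lies on $\Gamma$ and satisfies $V(y)\le V(m)+t$. Each $y$ arises from at most $2t+1$ vertices $x$.

Follow $\Gamma$ from $y$ in both directions, up to the first vertices $a_0$ and $b_0$ of potential at least $V(m)+h/2$. All edges of this arc belong to $\mathcal U^*$, so it is the path of $\mathcal U^*$ from $a_0$ to $b_0$.

Let $a$ be close to $a_0$ and $b$ close to $b_0$. On the paths $[a,a_0]$ and $[b,b_0]$ we have $V\ge V(m)+3h/8$, so they avoid $y$. Thus $y\in[a,b]$, and $V\ge V(m)-1$ on $[a,b]$ by (5.11). The vertex $y$ is therefore counted in $N_{t+1}^*(a,b)$ for at least $\eta^2h^4$ pairs $(a,b)$. It follows that
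$$|A_n(t)|\le\frac{2t+1}{\eta^2h^4}\sum_{a,b\in B((K+1)h)}N_{t+1}^*(a,b).$$
By Lemma 5.1,
$$E_Q\big[\,|A_n(t)|\,;\,E_n\big]\le C_{K,\eta}\,t^{\kappa_0+1}\qquad(1\le t\le h/4).$$

For $t>h/4$ we have $|A_n(t)|\le|W_n|\le C_Kt^2$ on $E_n$. With $\kappa=\kappa_0+4$ we conclude that, uniformly in large $n$,
$$E_Q\Big[\sum_{t\ge1}t^{-\kappa}|A_n(t)|\,;\,E_n\Big]\le C_{K,\eta}.$$
Markov's inequality completes the proof. ∎

## References

[1] P. Andreoletti. On the concentration of Sinai's walk. *Stochastic Process. Appl.* 116 (2006).

[2] G. Andriopoulos. Invariance principles for random walks in random environment on trees. *Electron. J. Probab.* 26 (2021).

[3] M. T. Barlow, D. A. Croydon, T. Kumagai. Subsequential scaling limits of simple random walk on the two-dimensional uniform spanning tree. *Ann. Probab.* 45 (2017).

[4] M. T. Barlow, D. A. Croydon, T. Kumagai. Quenched and averaged tails of the heat kernel of the two-dimensional uniform spanning tree. *Probab. Theory Related Fields* 181 (2021).

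[5] M. T. Barlow, R. Masson. Spectral dimension and random walks on the two dimensional uniform spanning tree. *Comm. Math. Phys.* 305 (2011).

[6] M. Barma, D. Dhar. Directed diffusion in a percolation network. *J. Phys. C* 16 (1983).

[7] G. Ben Arous, A. Fribergh. Biased random walks on random graphs. *Proc. Sympos. Pure Math.* 91 (2016).

[8] N. Berger, N. Gantert, Y. Peres. The speed of biased random walk on percolation clusters. *Probab. Theory Related Fields* 126 (2003).

[9] D. A. Croydon. Slow movement of a random walk on the range of a random walk in the presence of an external field. *Probab. Theory Related Fields* 157 (2013).

[10] D. A. Croydon, A. Fribergh, T. Kumagai. Biased random walk on critical Galton–Watson trees conditioned to survive. *Probab. Theory Related Fields* 157 (2013).

[11] A. Dembo, A. Guionnet, O. Zeitouni. Aging properties of Sinai's model of random walk in random environment. arXiv:math/0105215.

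[12] A. Fribergh, A. Hammond. Phase transition for the speed of the biased random walk on the supercritical percolation cluster. *Comm. Pure Appl. Math.* 67 (2014).

[13] N. Gantert, A. Klenke. Biased random walk on spanning trees of the ladder graph. arXiv:2210.07859.

[14] N. Gantert, Y. Peres, Z. Shi. The infinite valley for a recurrent random walk in random environment. *Ann. Inst. H. Poincaré Probab. Statist.* 46 (2010).

[15] A. O. Golosov. Localization of random walks in one-dimensional random environments. *Comm. Math. Phys.* 92 (1984).

[16] N. Holden, X. Sun. SLE as a mating of trees in Euclidean geometry. *Comm. Math. Phys.* 364 (2018).

[17] H. Kesten. On the number of self-avoiding walks. *J. Math. Phys.* 4 (1963).

[18] G. F. Lawler, V. Limic. *Random Walk: A Modern Introduction.* Cambridge University Press, 2010.

[19] G. F. Lawler, O. Schramm, W. Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. *Ann. Probab.* 32 (2004).

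[20] G. F. Lawler, F. Viklund. Convergence of loop-erased random walk in the natural parameterization. *Duke Math. J.* 170 (2021).

[21] R. Lyons, Y. Peres. *Probability on Trees and Networks.* Cambridge University Press, 2016.

[22] R. Pemantle. Choosing a spanning tree for the integer lattice uniformly. *Ann. Probab.* 19 (1991).

[23] O. Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. *Israel J. Math.* 118 (2000).

[24] Ya. G. Sinai. The limiting behavior of a one-dimensional random walk in a random medium. *Theory Probab. Appl.* 27 (1982).

[25] A.-S. Sznitman. On the anisotropic walk on the supercritical percolation cluster. *Comm. Math. Phys.* 240 (2003).

[26] D. B. Wilson. Generating random spanning trees more quickly than the cover time. *Proc. 28th ACM Symposium on the Theory of Computing* (1996).
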